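\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}%
\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{An Energy Proof of the Stability of the\\ Inviscid Power-Law Vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Binz and Coiculescu that the power-law vortex $\beta(2-\alpha)|x|^{-\alpha}$ is exponentially linearly stable, in a weighted $\rL^2$ space, for the planar Euler equations in self-similar coordinates. One energy identity shows that the linearization, on its maximal domain, is a skew-adjoint operator plus the constant $\frac12-\frac2\alpha$. The argument uses neither perturbation theory nor special functions. It covers the optimal range of parameters and also gives stability in physical coordinates.
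\end{abstract}

\section{Introduction}

\blfootnote{2020 \emph{Mathematics Subject Classification:} 35Q31, 35B35, 47D06, 35C06}
\blfootnote{Key Words and Phrases: Euler Equations, Power-Law Vortex, Linear Stability, Energy Method}

In the absence of a force, the vorticity of an ideal fluid in the plane obeys
\begin{equation}\label{eq:euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp\Delta^{-1}\omega,
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Delta^{-1}$ is the Newtonian potential.

\subsection{Uniqueness and Unstable Vortices}

Solutions with vorticity in $\rL^1\cap\rL^\infty$ are unique by the work of Yudovich \cite{Y}. Vishik \cite{V1,V2} showed that, once a force is allowed, uniqueness fails in $\rL^1\cap\rL^p$ for every $2<p<\infty$. His solutions branch off from a radial vortex that is linearly unstable in self-similar coordinates. The monograph \cite{A} asks whether the power-law vortex, which needs no force, has an instability of this kind. Binz and Coiculescu \cite{BC1} proved that in a natural weighted space it has none. The purpose of this article is to give a simpler proof of their theorem.

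\subsection{Self-similar Coordinates and the Linearized Operators}

Fix $0<\alpha<2$ and $\beta\in\R$. In the variables $\xi=t^{-1/\alpha}x$, $\tau=\log t$ and $\Omega=t\omega$, Equation \eqref{eq:euler} reads
\[
\partial_\tau\Omega=\Omega+\tfrac1\alpha\,\xi\cdot\nabla\Omega-V\cdot\nabla\Omega,\qquad V=\nabla^\perp\Delta^{-1}\Omega .
\]
Let $(r,\theta)$ be polar coordinates. The power-law vortex
\[
\overline\Omega=\beta(2-\alpha)r^{-\alpha},\qquad \overline V=\beta r^{1-\alpha}e_\theta
\]
is stationary for both equations. The linearizations around it, in physical and in self-similar coordinates, are
\[
L_\phi\Omega=-\overline V\cdot\nabla\Omega-V\cdot\nabla\overline\Omega,
\qquad
L_{ss}\Omega=\Omega+\tfrac1\alpha\,\xi\cdot\nabla\Omega+L_\phi\Omega .
\]
For an integer $m\geq1$, let $\rL^2_{w,m}$ consist of the complex-valued functions in $\rL^2(\R^2,r^{2+\alpha}\dd\xi)$ that are invariant under rotation by $2\pi/m$. The nonlocal term is made explicit on this space in Section \ref{sec:BS}. As in \cite{BC1,BC2}, each of the two operators $L$ carries its maximal domain
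\[
D(L)=\{\Omega\in\rL^2_{w,m}: L\Omega\in\rL^2_{w,m}\},
\]
with derivatives taken in the sense of distributions on $\R^2\setminus\{0\}$.

The spectral bound of a generator $L$ is $s(L)=\sup\Re\sigma(L)$, and its growth bound is $\omega_0(L)=\lim_{\tau\to\infty}\tau^{-1}\log\|e^{\tau L}\|$. The semigroup is quasi-contractive if $\|e^{\tau L}\|\leq e^{c\tau}$ for some $c\in\R$ and all $\tau\geq0$. Throughout, we abbreviate
\[
a:=\alpha(2-\alpha)\in(0,1],\qquad \kappa:=\frac12-\frac2\alpha<0 .
\]

\subsection{Main results}

\begin{thm}\label{thm:ss}
Let $\beta\in\R$. Suppose that $m\geq2$ and $0<\alpha<2$, or that $m=1$ and $0<\alpha\leq\frac23$. Then $L_{ss}-\kappa$ is skew-adjoint on $\rL^2_{w,m}$, and $L_{ss}$ generates a strongly continuous group with
\[
\|e^{\tau L_{ss}}\Omega\|_{\rL^2_{w,m}}=e^{\kappa\tau}\|\Omega\|_{\rL^2_{w,m}}\qquad(\tau\in\R,\ \Omega\in\rL^2_{w,m}).
\]
Moreover $\sigma(L_{ss})=\kappa+i\R$. In particular, the semigroup is quasi-contractive and
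\[
\omega_0(L_{ss})=s(L_{ss})=\frac12-\frac2\alpha<0 .
\]
\end{thm}

The same argument applies in physical coordinates.

\begin{thm}\label{thm:phys}
Under the hypotheses of Theorem \ref{thm:ss}, the operator $L_\phi$ is skew-adjoint on $\rL^2_{w,m}$. It therefore generates a strongly continuous group of isometries, and $\sigma(L_\phi)\subset i\R$.
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{BC1}, where the case $m=1$ requires $\alpha<2-\sqrt2$. The larger range $\alpha\leq\frac23$ is due to the recent sequel \cite{BC2}. It is also shown there that $L_{ss}$ is not a generator when $m=1$, $\beta\neq0$ and $\frac23<\alpha<2$. Thus our contribution is the proof and not the statements.

\smallskip

We know of two earlier proofs. The one in \cite{BC1} splits the operator, on each angular mode, into a transport part and a nonlocal part. It constructs the semigroup of the first part and determines its domain. It then shows, by elliptic estimates with optimized constants, that the second part has relative bound less than one, and applies a perturbation theorem. Physical coordinates require a second relative bound.

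The proof in \cite{BC2} conjugates $L_{ss}$ to a derivative plus a constant, by means of an angular shear and a Fourier multiplier built from four Gamma functions. This gives much more than we prove here, namely explicit groups on a whole scale of weighted $\rL^q$ spaces. Even for $q=2$, however, one has to justify an imaginary shift of the symbol on the maximal domain. The endpoint $\alpha=\frac23$, where the shift meets a pole, is treated separately.

\smallskip

We neither split the operator nor solve the evolution. The operator $L_{ss}-\kappa$ is skew-symmetric on test functions, so it is enough to exclude one positive and one negative eigenvalue on the maximal domain. The obstacle is the singular coefficient $r^{-\alpha}$. With $f=\Delta^{-1}\Omega$ we have $V\cdot e_r=-r^{-1}\partial_\theta f$ and $\partial_r\overline\Omega=-a\beta r^{-1-\alpha}$, so that
\begin{equation}\label{eq:factor}
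L_\phi\Omega=-\beta r^{-\alpha}\,\partial_\theta\bigl(\Omega+a\,r^{-2}f\bigr).
\end{equation}
We test the equation against the bracket $\Omega+ar^{-2}f$ instead of against $\Omega$. On each angular mode the whole singular term then drops out \emph{pointwise}, before any integration is performed. What remains is a computation with constant coefficients.

\smallskip

Several ingredients are borrowed. The weight, the reduction to angular modes in the variable $\log r$, the formal skew-symmetry, and the use of the radial mode to locate the spectrum all come from \cite{BC1}. A weight with the same purpose was used for the Oseen vortex by Gallay and Wayne \cite{GW}. The bracket in \eqref{eq:factor} is, up to a constant multiple of $r^2$, the gradient of Arnold's quadratic form \cite{AR}; see \cite{GS} for that form at smooth vortices. Excluding eigenvalues by a well-chosen multiplier goes back to Rayleigh \cite{R}, and Coti Zelati and Zillinger \cite{CZ} studied power-law flows in physical coordinates with other energy functionals. The step added here is to use Arnold's multiplier to prove that the maximal operator is skew-adjoint. No result of \cite{BC1} or \cite{BC2} enters the proofs.

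\subsection{Outline of the article}

Section \ref{sec:BS} writes the Biot-Savart law in logarithmic coordinates. Theorem \ref{thm:ss} is proved in Section \ref{sec:ss}, and Theorem \ref{thm:phys} in Section \ref{sec:phys}.

\section{The Biot-Savart Law on Angular Modes}
\label{sec:BS}

From now on $\|\cdot\|$ is the norm of $\rL^2(\R)$, and $\langle F,H\rangle=\int_\R F\overline H\dd s$. Put $r=e^s$. By Parseval's identity, every $\Omega\in\rL^2_{w,m}$ has an expansion
\begin{equation}\label{eq:modes}
\Omega=r^{-2-\alpha/2}\sum_{n\in m\Z}U_n(s)e^{in\theta},
\qquad
\|\Omega\|^2_{\rL^2_{w,m}}=2\pi\sum_{n\in m\Z}\|U_n\|^2 .
\end{equation}
Only $\partial_\theta f$ occurs in \eqref{eq:factor}, so the radial mode of $f$ plays no role. For $n\neq0$, the angular Fourier coefficients of $f=\Delta^{-1}\Omega$ are given by the classical formula
\[
f_n(r)=-\frac1{2|n|}\int_0^\infty\min\Bigl(\frac r\rho,\frac\rho r\Bigr)^{|n|}\Omega_n(\rho)\,\rho\dd\rho .
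\]
Inserting $\Omega_n(\rho)=\rho^{-2-\alpha/2}U_n(\log\rho)$ turns this into a convolution:
\begin{equation}\label{eq:green}
f_n(r)=-r^{-\alpha/2}(G_n*U_n)(s),\qquad G_n(s):=\frac{e^{\alpha s/2-|n||s|}}{2|n|}.
\end{equation}
Since $\alpha/2<1\leq|n|$, the kernel $G_n$ is integrable, and
\[
\int_\R G_n(s)e^{-iks}\dd s=\frac1{k^2+i\alpha k+p_n},\qquad p_n:=n^2-\frac{\alpha^2}4>0 .
\]
Hence, for every $U\in\rL^2(\R)$, the function $\Psi=G_n*U$ satisfies
\begin{equation}\label{eq:poisson}
\Psi\in\rH^2(\R),\qquad -\Psi''+\alpha\Psi'+p_n\Psi=U,\qquad \|\Psi\|\leq p_n^{-1}\|U\| .
\end{equation}
As $|n|/p_n$ is bounded, \eqref{eq:green} extends $\Omega\mapsto r^{-2}\partial_\theta f$ from test functions to a bounded operator on $\rL^2_{w,m}$. This defines the nonlocal term in \eqref{eq:factor}. The differential equation in \eqref{eq:poisson} has no other solution in $\rL^2(\R)$, so our stream function is the one used in \cite{BC1,BC2}.

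\section{Stability in Self-Similar Coordinates}
\label{sec:ss}

In this section we prove Theorem \ref{thm:ss}, and we assume its hypotheses throughout.

\subsection{Preliminaries}

In the representation \eqref{eq:modes}, the operator $1+\frac1\alpha r\partial_r$ becomes $\frac1\alpha\partial_s+\kappa$. By \eqref{eq:factor} and \eqref{eq:green}, $L_{ss}-\kappa$ therefore acts on the $n$th coefficient as
\begin{equation}\label{eq:C}
C_0U=\tfrac1\alpha U',\qquad
C_nU=\tfrac1\alpha U'-in\beta e^{-\alpha s}\bigl(U-a\,G_n*U\bigr)\quad(n\neq0).
\end{equation}
These expressions define distributions for every $U\in\rL^2(\R)$, and we set
\[
D(C_n)=\{U\in\rL^2(\R):C_nU\in\rL^2(\R)\}.
\]
A distribution on $\R^2\setminus\{0\}$ is determined by its angular Fourier coefficients. Thus $\Omega\in D(L_{ss})$ exactly when $U_n\in D(C_n)$ for all $n$ and $\sum_n\|C_nU_n\|^2<\infty$. In other words, $L_{ss}-\kappa$ is the orthogonal direct sum of the operators $C_n$, $n\in m\Z$.

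The restriction on $m$ and $\alpha$ is used only through the inequality
\begin{equation}\label{eq:sign}
p_n\geq a\qquad\text{for all }n\in m\Z\setminus\{0\}.
\end{equation}
For $|n|\geq2$ it holds because $p_n>3>a$. For $|n|=1$ we have $p_n-a=\frac14(2-\alpha)(2-3\alpha)$, which is nonnegative when $\alpha\leq\frac23$.

We need two textbook facts. The first is Stone's theorem \cite[Theorem II.3.24]{EN}: a densely defined operator on a Hilbert space generates a strongly continuous unitary group if and only if it is skew-adjoint. The second is the basic criterion \cite[Corollary to Theorem VIII.3]{RS}: if $T$ is densely defined and symmetric and $\ker(T^*\pm i)=\{0\}$ for both signs, then $T^*=\overline T$ is self-adjoint. Taking $T=\frac i2A|_{C_c^\infty}$ puts it in the following form.

\begin{lem}\label{lem:criterion}
Let $A$ be an operator in $\rL^2(\R)$ with $C_c^\infty(\R)\subset D(A)$ and $(A|_{C_c^\infty})^*=-A$. If neither $2$ nor $-2$ is an eigenvalue of $A$, then $A$ is skew-adjoint.
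\end{lem}

\subsection{Skew-Symmetry on Test Functions}

\begin{lem}\label{lem:adjoint}
For $n\neq0$ we have $C_c^\infty(\R)\subset D(C_n)$ and $(C_n|_{C_c^\infty})^*=-C_n$.
\end{lem}

\begin{proof}
Up to the factor $in\beta a$, the nonlocal term in \eqref{eq:C} has the integral kernel
\[
e^{-\alpha s}G_n(s-t)=\frac1{2|n|}\,e^{-\alpha(s+t)/2-|n||s-t|},
\]
which is real and symmetric in $(s,t)$. For $t$ in a compact set, it is bounded by a constant times $e^{-(|n|-\alpha/2)|s|}\in\rL^2(\R)$. Hence $C_nh\in\rL^2(\R)$ for every $h\in C_c^\infty(\R)$. By the same bound, Fubini's theorem applies and gives
\[
\langle C_nU,h\rangle=-\langle U,C_nh\rangle\qquad\text{for all }U\in\rL^2(\R),
\]
where the left side is the distribution $C_nU$ evaluated at $\overline h$. So $U$ lies in the domain of the adjoint exactly when $C_nU\in\rL^2(\R)$, and the adjoint then maps $U$ to $-C_nU$.
\end{proof}

\subsection{The Energy Identity}

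\begin{lem}\label{lem:energy}
Let $n\in m\Z\setminus\{0\}$ and $U\in\rL^2(\R)$. Put $\Psi=G_n*U$ and $Z=U-a\Psi$. Then
\begin{equation}\label{eq:positive}
\Re\langle U,Z\rangle\geq a\|\Psi'\|^2 .
\end{equation}
If moreover $U\in D(C_n)$, then
\begin{equation}\label{eq:energy}
\Re\langle C_nU,Z\rangle=a\|\Psi'\|^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:poisson} we have $Z=-\Psi''+\alpha\Psi'+(p_n-a)\Psi$. Since $\Psi\in\rH^2(\R)$, integration by parts gives
\begin{equation}\label{eq:parts}
\Re\langle\Psi,Z\rangle=\|\Psi'\|^2+(p_n-a)\|\Psi\|^2,
\qquad
\Re\langle\Psi',Z\rangle=\alpha\|\Psi'\|^2 .
\end{equation}
Now $\Re\langle U,Z\rangle=\|Z\|^2+a\Re\langle\Psi,Z\rangle$, so \eqref{eq:positive} follows from the first identity and \eqref{eq:sign}.

Next, suppose that $F:=C_nU$ belongs to $\rL^2(\R)$. Substituting $U=Z+a\Psi$ in \eqref{eq:C}, we find
\[
Z'=i\alpha n\beta e^{-\alpha s}Z+\alpha F-a\Psi' .
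\]
The right side is locally integrable, so $Z$ is locally absolutely continuous. Multiply by $\overline Z$ and take real parts. The singular term is purely imaginary and disappears, leaving
\[
\tfrac12\bigl(|Z|^2\bigr)'=\Re\bigl[(\alpha F-a\Psi')\overline Z\,\bigr]\qquad\text{almost everywhere.}
\]
Thus $|Z|^2$ and its derivative are both integrable on $\R$, and so the derivative has integral zero. This means $\alpha\Re\langle F,Z\rangle=a\Re\langle\Psi',Z\rangle$, and the second identity in \eqref{eq:parts} yields \eqref{eq:energy}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Let $n\in m\Z\setminus\{0\}$, and suppose that $U\in D(C_n)$ satisfies $C_nU=\pm2U$. By Lemma \ref{lem:energy},
\[
a\|\Psi'\|^2=\bigl|\Re\langle C_nU,Z\rangle\bigr|=2\Re\langle U,Z\rangle\geq2a\|\Psi'\|^2 .
\]
Hence $\Psi'=0$. As $\Psi\in\rL^2(\R)$, we get $\Psi=0$, and then $U=0$ by \eqref{eq:poisson}. Lemmas \ref{lem:criterion} and \ref{lem:adjoint} now show that $C_n$ is skew-adjoint. The remaining operator $C_0=\frac1\alpha\partial_s$ has domain $\rH^1(\R)$. By the Fourier transform it is skew-adjoint, with spectrum $i\R$.

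The direct sum $L_{ss}-\kappa$ is therefore skew-adjoint. Its spectrum lies in $i\R$ and contains $\sigma(C_0)=i\R$, so $\sigma(L_{ss})=\kappa+i\R$. By Stone's theorem, $L_{ss}-\kappa$ generates a unitary group. Multiplying this group by $e^{\kappa\tau}$ gives the group generated by $L_{ss}$, together with the asserted identity for the norm. In particular, $\omega_0(L_{ss})=s(L_{ss})=\kappa$.
\end{proof}

\section{Stability in Physical Coordinates}
\label{sec:phys}

Passing from $L_{ss}-\kappa$ to $L_\phi$ only removes the derivative from \eqref{eq:C}.

\begin{proof}[Proof of Theorem \ref{thm:phys}]
As before, $L_\phi$ is the orthogonal direct sum of $P_0=0$ and the operators
\[
P_nU=-in\beta e^{-\alpha s}Z,\qquad Z=U-a\Psi,\quad\Psi=G_n*U,\qquad n\in m\Z\setminus\{0\},
\]
on their maximal domains. The proof of Lemma \ref{lem:adjoint} applies unchanged to $P_n$. If $P_nU=\pm2U$, then $U\overline Z$ is purely imaginary almost everywhere. Now \eqref{eq:positive} gives $\Psi'=0$, and hence $U=0$. By Lemma \ref{lem:criterion} each $P_n$ is skew-adjoint, and so is $L_\phi$. Its spectrum therefore lies in $i\R$, and Stone's theorem provides the group of isometries.
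\end{proof}

\end{document}
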